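\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rad}{rad}
\newcommand{\stHH}{\underline{\mathrm{HH}}}
\newcommand{\stN}{\underline{N}}

\title[The Gerstenhaber bracket of a graded periodic algebra]{The Gerstenhaber bracket of a graded periodic algebra via reduction modulo $p$, with applications to higher preprojective algebras}
\author{Claude}
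\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eu computed the Gerstenhaber bracket on the Hochschild cohomology of a Dynkin preprojective algebra, using explicit knowledge of the cohomology ring. We show that his answer is a case of a single formula. It holds in characteristic zero for every graded periodic algebra whose period has non-zero weight and whose Nakayama automorphism has finite order. The stable Hochschild cohomology is an exterior algebra on the Euler derivation, tensored with a subalgebra on which the bracket vanishes, so that the cup product and the weights determine every bracket. This applies to higher preprojective algebras of $d$-representation finite algebras for all $d$, under the same finite order assumption. We also show that the total dimension of stable Hochschild homology in weight $w$ depends only on the greatest common divisor of $w$ and the weight of the period. Both results come from a dimension count in positive characteristic.
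\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Etingof and Eu \cite{EE} determined the Hochschild (co)homology and the cyclic homology of the preprojective algebras of Dynkin type by playing a graded Euler characteristic against the periodicity of these algebras. Evans and Pugh \cite{EP} carried this method over to algebras attached to $SU(3)$ modular invariants. Recently, Anundsen and Sand{\o}y \cite{AS} extended it to higher preprojective algebras $\Pi=\Pi_{d+1}(A)$ of $d$-representation finite algebras $A$. The periodicity they need comes from two properties of the Nakayama automorphism $\mu$ of $\Pi$, which they label as follows:
\begin{enumerate}[(D1)]
\item the bimodule syzygy $\Omega^{d+2}_{\Pi^e}\Pi$ is isomorphic to ${}_1\Pi_{\mu^{-1}}$;
\item $\mu$ has finite order.
\end{enumerate}
The first always holds \cite{Dug,AO}, and the second is checked case by case.

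What this method produces is a list of graded vector spaces. For derivations and deformations one also needs the Gerstenhaber bracket, which is defined on the bar resolution and is much harder to reach. Eu \cite{Eu} computed it for Dynkin preprojective algebras, starting from explicit bases and cup products and using the Cartan identity for the Euler derivation. Batalin--Vilkovisky operators generating the bracket are known to exist quite generally \cite{Tra,Men,ES,LZZ}. For periodic algebras, however, the explicit formulas that we know of concern particular families; see e.g.\ \cite{Eu,EuT,BIKLZ}. The goal of this paper is to find the bracket for all these higher preprojective algebras at once, without knowing their cohomology.

The smallest example already shows the shape of the answer.

\begin{example}\label{ex:truncated}
Let $\Lambda=K[t]/(t^h)$, where $K$ has characteristic zero, $h\geq 2$ and $t$ has weight $1$. Let $\theta\in\HH^1(\Lambda)$ be the class of the Euler derivation $t\frac{d}{dt}$. The usual periodic resolution gives a class $u\in\HH^2(\Lambda)$ of weight $-h$. The stable Hochschild cohomology is then
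\[
\stHH^*(\Lambda)=H\oplus\theta H,\qquad H=K[t,u^{\pm1}]/(t^{h-1}).
\]
The bracket vanishes on $H$, and $[\theta,-]$ multiplies a class by its weight.
\end{example}

Nothing like this holds for graded symmetric algebras in general. For the exterior algebra on three generators, for instance, the weight zero part of $\HH^1$ is $\mathfrak{gl}_3$.

\subsection{Our results}
Let $K$ be algebraically closed of characteristic zero. We call a finite dimensional $\mathbb Z$-graded algebra $\Lambda$ \emph{graded periodic of type} $(n,h)$ if it has a projective bimodule resolution that repeats after $n$ steps with a shift of grading by $h>0$; see Definition~\ref{def:periodic}. We write $\theta$ for the class of the Euler derivation, and $|x|$ and $w(x)$ for the degree and the weight of a cohomology class $x$. Note that $\stHH^i(\Lambda)=\HH^i(\Lambda)$ for $i\geq1$.

\begin{thm}[See Theorem~\ref{thm:main}]\label{ithm:main}
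Let $\Lambda$ be a basic, ring-indecomposable, non-semisimple graded periodic $K$-algebra whose Nakayama automorphism has finite order in $\Out(\Lambda)$. Then $\stHH^*(\Lambda)$ has a bigraded subalgebra $H$ such that
\[
\stHH^*(\Lambda)=H\oplus\theta H\cong K[\theta]/(\theta^2)\otimes H,
\]
and such that for all homogeneous $x,y\in H$ we have
\[
[x,y]=0,\qquad [\theta x,y]=(-1)^{|x|}w(y)\,xy,\qquad [\theta x,\theta y]=(w(y)-w(x))\,\theta xy.
\]
\end{thm}

The theorem covers $\Pi_{d+1}(A)$ whenever (D2) holds; see Corollary~\ref{cor:preprojective}. There is no restriction on $d$, and $A$ need not be Koszul, $\ell$-homogeneous or given by an acyclic quiver. For $d=1$ it explains the table of brackets in \cite{Eu}. For the algebras treated in \cite{AS} it gives the bracket in terms of the cup product; see Example~\ref{ex:AS}. When $\Lambda$ is symmetric, we also obtain the Batalin--Vilkovisky operator.

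Our second result concerns the dimensions that the method of Etingof and Eu sets out to compute. The graded Cartan matrix controls their alternating sum in each weight. We obtain a constraint on their sum without signs.

\begin{thm}[See Theorem~\ref{thm:gcd}]\label{ithm:gcd}
Let $\Lambda$ be a graded periodic $K$-algebra of type $(n,h)$. Then $\sum_i\dim\stHH_{i,w}(\Lambda)$ depends only on $\gcd(w,h)$.
\end{thm}

We give two applications of Theorem~\ref{ithm:main}. The first is that $\HH^1(\Lambda)$ is always a solvable Lie algebra (Corollary~\ref{cor:solvable}). The second concerns the periodicity conjecture of Erdmann and Skowro\'nski \cite{ESk}, which predicted that twisted periodic algebras are periodic. Enomoto \cite{Eno} has disproved it, using a family of twisted periodic algebras that depends on a parameter. We show that for symmetric algebras such as periodic trivial extensions, a first order deformation that keeps the symmetrizing form is again periodic (Corollary~\ref{cor:deformations}).

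We stress that we do not settle whether (D2) always holds, which is essentially a question of Herschend and Iyama \cite{HI}. Also, our results are about cohomology, and we make no claim about higher operations on cochains.

The proof of Theorem~\ref{ithm:main} has three steps. First we reduce modulo a large prime $p$ and show that Hochschild homology in weight $w$ has the same dimension as periodic cyclic homology in weight $pw$. This is a version, for one weight at a time, of the noncommutative Cartier isomorphism of Kaledin \cite{Kal}, whose method goes back to Deligne and Illusie \cite{DI}. We follow Mathew's approach \cite{Mat} through topological Hochschild homology. The degeneration theorems in those papers concern smooth and proper objects, and do not apply directly to our algebras, which have infinite global dimension. Working weight by weight is familiar from the study of truncated polynomial algebras by Hesselholt and Madsen \cite{HM}.

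Next, periodicity makes the dimension in weight $w$ depend only on $w$ modulo $h$, and multiplication by $p$ permutes these residues. This forces Connes' operator to vanish modulo $p$ in all large weights divisible by $p$.

Finally, let $u$ be the class of the period. The Batalin--Vilkovisky operator applied to $u^jx$ depends polynomially on $j$, as one can already see in Eu's formulas. The vanishing modulo every large $p$ produces a rational root of this polynomial in characteristic zero, and the theorem follows from that by a formal calculation.

The paper is organized accordingly. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:charp} contains the argument in positive characteristic. In Section~\ref{sec:char0} we return to characteristic zero and prove Theorem~\ref{ithm:gcd}. Theorem~\ref{ithm:main} is proved in Section~\ref{sec:bracket}, and the applications are in Section~\ref{sec:applications}.

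\subsection{Conventions and notation}
The field $K$ is always algebraically closed of characteristic zero, while $k$ denotes a finite field. Algebras over a field are finite dimensional and $\mathbb Z$-graded. To avoid confusion with (co)homological degree, we refer to the internal grading as \emph{weight}. It gives rise to no signs. The shift is given by $M\langle j\rangle_i=M_{i-j}$, the linear dual is denoted by $D$, and $\Lambda^e$ is the enveloping algebra of $\Lambda$.

\section{Preliminaries}\label{sec:prelim}
In this section, we recall the structure on Hochschild cohomology that we need and collect some elementary facts about graded periodic algebras. The base field is arbitrary.

\subsection{Weights and the Gerstenhaber bracket}
The weight of a Hochschild chain is the sum of the weights of its entries. We write $\HH_{i,w}(\Lambda)$ for the weight $w$ part of $\HH_i(\Lambda)$. Connes' operator $B\colon\HH_i\to\HH_{i+1}$ preserves weights. A cochain has weight $w$ if it raises weights by $w$. A cohomology class is called \emph{homogeneous} if it has both a degree and a weight.

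The cup product is graded commutative, and we use the sign convention for the bracket in which
\begin{equation}\label{eq:leibniz}
[x,y]=-(-1)^{(|x|-1)(|y|-1)}[y,x],\qquad [x,yz]=[x,y]z+(-1)^{(|x|-1)|y|}y[x,z].
\end{equation}
The Euler derivation multiplies $\Lambda_m$ by $m$. Its class $\theta$ has degree $1$ and weight $0$, and $[\theta,x]=w(x)x$ for homogeneous $x$.

\subsection{Graded periodic algebras}\label{sec:periodic}

\begin{defin}\label{def:periodic}
Let $n$ and $h$ be positive integers. The algebra $\Lambda$ is \emph{graded periodic of type} $(n,h)$ if there is an exact sequence of graded bimodules
\begin{equation}\label{eq:period}
0\to\Lambda\langle h\rangle\to P_{n-1}\to\cdots\to P_0\to\Lambda\to0
\end{equation}
with each $P_i$ finitely generated projective. The class $u\in\HH^n(\Lambda)$ of such a sequence has weight $-h$, and is called a \emph{periodicity class}.
\end{defin}

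Such an algebra is selfinjective \cite{GSS}. Splicing \eqref{eq:period} with its shifts gives a doubly infinite exact complex with $P_{i+n}=P_i\langle h\rangle$. Its non-negative part is a projective resolution of $\Lambda$.

\begin{lem}\label{lem:criterion}
Let $\Lambda$ be selfinjective, and let $u\in\HH^n(\Lambda)$ have weight $-h<0$, where $n\geq2$. Then $u$ is a periodicity class if and only if multiplication by $u$ is a bijection $\HH^i(\Lambda,M)\to\HH^{i+n}(\Lambda,M)$ for all bimodules $M$ and all $i\geq1$.
\end{lem}
\begin{proof}
Represent $u$ by an exact sequence $0\to\Lambda\langle h\rangle\to E\to P_{n-2}\to\cdots\to P_0\to\Lambda\to0$ of finitely generated graded bimodules with the $P_i$ projective. If $E$ is projective, the maps are bijective by dimension shifting. Conversely, if they are bijective, then the long exact sequence gives $\Ext^2_{\Lambda^e}(E,-)=0$. As $\Lambda^e$ is selfinjective, $E$ is projective.
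\end{proof}

When we discuss cohomology, we replace $u$ by $u^2$ if necessary, so that $n$ is even. The stable Hochschild cohomology of \cite{ES} is then the localization
\[
\stHH^*(\Lambda)=\HH^*(\Lambda)[u^{-1}].
\]
It agrees with $\HH^*(\Lambda)$ in positive degrees, and the bracket extends to it uniquely by \eqref{eq:leibniz}.

The stable Hochschild homology $\stHH_*(\Lambda)$ is the homology of the doubly infinite complex with terms $C_i=P_i\otimes_{\Lambda^e}\Lambda$. We put
\[
N(w)=\sum_i\dim\HH_{i,w}(\Lambda),\qquad \stN(w)=\sum_i\dim\stHH_{i,w}(\Lambda).
\]
By periodicity, there is an integer $c\geq0$ such that
\begin{equation}\label{eq:c}
\text{every weight $w$ of $C_i$ satisfies } |w-ih/n|\leq c.
\end{equation}
It follows that $\HH_{*,w}(\Lambda)$ is concentrated in an interval of degrees of length at most $2nc/h$, and that
\begin{equation}\label{eq:N}
\stN(w+h)=\stN(w)\ \text{ for all }w,\qquad N(w)=\stN(w)\ \text{ for }w>c.
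\end{equation}

\subsection{Symmetric algebras}
We say that $\Lambda$ is \emph{graded Frobenius of weight} $a$ if there is a linear form $\lambda$, vanishing on $\Lambda_m$ for $m\neq a$, such that the pairing $\lambda(xy)$ is non-degenerate. The Nakayama automorphism $\mu$ is defined by $\lambda(xy)=\lambda(y\mu(x))$. If $\mu$ is the identity, then $\Lambda$ is \emph{graded symmetric of weight} $a$.

In the symmetric case, $\lambda$ identifies the weight $w$ part of $\HH^i(\Lambda)$ with $D\HH_{i,a-w}(\Lambda)$. By \cite{Tra,Men}, the transpose of $B$, with suitable signs, is an operator $\Delta$ of degree $-1$ and weight $0$ such that $\Delta^2=0$, $\Delta(1)=0$ and
\begin{equation}\label{eq:BV}
(-1)^{|x|}[x,y]=\Delta(xy)-\Delta(x)y-(-1)^{|x|}x\Delta(y).
\end{equation}
If $u$ has even degree, then \eqref{eq:leibniz}, \eqref{eq:BV} and induction give, for $j\geq2$,
\begin{equation}\label{eq:powers}
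\Delta(u^jx)=u^j\Delta(x)+ju^{j-1}\bigl(\Delta(u)x+[u,x]\bigr)+\binom j2u^{j-2}[u,u]x.
\end{equation}
Since $\Delta$ is a differential operator, it extends uniquely to the localization at $u$. There \eqref{eq:BV} still holds, and \eqref{eq:powers} holds for all $j\in\mathbb Z$.

\section{Connes' operator in positive characteristic}\label{sec:charp}
In this section, we show that Connes' operator vanishes in large weights divisible by $p$. Throughout, $k$ is a finite field of characteristic $p$ with ring of Witt vectors $W$, and $\Gamma$ is a $k$-algebra satisfying the following assumptions:
\begin{enumerate}[(i)]
\item $\Gamma$ is graded periodic of type $(n,h)$, with constant $c$ as in \eqref{eq:c}.
\item $\Gamma\cong\widetilde\Gamma\otimes_Wk$ for a graded $W$-algebra $\widetilde\Gamma$ that is free as a $W$-module.
\item $p>\max(h,2nc/h)$.
\end{enumerate}
The weight $w$ part $\HH(\Gamma/k)_w$ of the Hochschild complex carries an action of the circle $S^1$. We write $\HP_{*,w}(\Gamma)$ for the homotopy groups of its Tate construction. They are $2$-periodic.

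\subsection{Topological Hochschild homology}
We use the following standard facts. Tensor products are derived, and $C_p$ is the cyclic group of order $p$.
\begin{enumerate}[(T1)]
\item We have $\pi_*\THH(k)=k[\sigma]$ with $|\sigma|=2$. The cyclotomic Frobenius induces an equivalence $\THH(k)[\sigma^{-1}]\simeq\THH(k)^{tC_p}$. See \cite[Sections 2.3 and 2.4]{Mat}.
\item We have $\THH(\Gamma)/\sigma\simeq\THH(\Gamma)\otimes_{\THH(k)}k\simeq\HH(\Gamma/k)$. For every $\THH(k)$-module $X$ in spectra with $S^1$-action, we have $X^{tC_p}\simeq(X\otimes_{\THH(k)}k)^{tS^1}$. See \cite[Section 2.3]{Mat}.
\item Let $Q=\HH(k/W)$. Then $\pi_*Q$ is the divided power algebra over $k$ on the image of $\sigma$, and $\THH(\Gamma)\otimes_{\THH(k)}Q\simeq\HH(\Gamma/W)$. See \cite[Section IV.4]{NS} and \cite[Section 2]{Mat}.
\item For a complex $M$ of bimodules, $\THH(\Gamma;M^{\otimes_\Gamma p})$ has an action of $C_p$, and there is a Frobenius map
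\[
\THH(\Gamma;M)\to\THH(\Gamma;M^{\otimes_\Gamma p})^{tC_p},
\]
natural in the pair $(\Gamma,M)$. For $M=\Gamma$, the action is the restriction of the circle action and the map is the cyclotomic Frobenius. Moreover, $\THH$ with coefficients is invariant under cyclic permutations of tensor factors. See \cite[Theorems D and E]{KMN}.
\end{enumerate}
The map in (T4) is obtained by applying the Tate diagonal to each term of the cyclic bar construction. The Tate diagonal is lax symmetric monoidal, and on graded spectra it multiplies weights by $p$ \cite[Appendix A]{AMMN}. For a complex $M$ of graded $\Gamma^e$-modules, the Frobenius map is therefore linear over the Frobenius of $\THH(k)$, and it takes weight $w$ to weight $pw$. By (T1), it induces maps
\[
\varphi_{M,w}\colon\THH(\Gamma;M)_w[\sigma^{-1}]\to\bigl(\THH(\Gamma;M^{\otimes_\Gamma p})_{pw}\bigr)^{tC_p}.
\]

\subsection{A Cartier isomorphism in a single weight}
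Although $\Gamma$ has no finite projective bimodule resolution, each weight sees only finitely many terms of the periodic one. This is enough for the following lemma.

\begin{lem}\label{lem:segal}
The map $\varphi_{\Gamma,w}$ is an equivalence for every $w$.
\end{lem}
\begin{proof}
The source of $\varphi_{M,w}$ is an exact functor of $M$, and so is the target. Indeed, a cofibre sequence $M'\to M\to M''$ gives a finite $C_p$-equivariant filtration of $\THH(\Gamma;M^{\otimes p})$. Its two extreme layers are the corresponding spectra for $M'$ and $M''$. The other layers are induced from the trivial group, so their Tate constructions vanish. Compare the proof of \cite[Proposition III.1.1]{NS}.

First let $M=Y\otimes_k\Gamma$ be free, where $Y=\Gamma\langle m\rangle$. Then $M^{\otimes_\Gamma r}=Y^{\otimes_kr}\otimes_k\Gamma$. By cyclic invariance, the map of pairs $(k,Y)\to(\Gamma,M)$ given by $y\mapsto y\otimes1$ induces equivalences
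\begin{equation}\label{eq:free}
\THH(k;Y^{\otimes_kr})\simeq\THH(\Gamma;M^{\otimes_\Gamma r}).
\end{equation}
By naturality, we may thus replace $(\Gamma,M)$ by $(k,Y)$. Since $Y$ is a finite sum of shifts of $k$, exactness reduces the claim for $M$ to (T1). Hence $\varphi_{M,w}$ is an equivalence whenever $M$ is a bounded complex of finitely generated graded projective bimodules.

Now let $P_{\leq j}$ be the subcomplex $P_j\to\cdots\to P_0$ of the periodic resolution. The lowest weight of $P_i$ tends to infinity with $i$. By the computation \eqref{eq:free}, applied to products of possibly different free bimodules, the lowest weight of $\THH(\Gamma;P_{i_1}\otimes_\Gamma\cdots\otimes_\Gamma P_{i_r})$ tends to infinity with $i_1+\cdots+i_r$ for fixed $r$. Since $\THH$ commutes with colimits of coefficients, the maps
\[
\THH(\Gamma;P_{\leq j}^{\otimes r})_{rw}\to\THH(\Gamma)_{rw},\qquad r\in\{1,p\},
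\]
are equivalences for large $j$. Thus $\varphi_{\Gamma,w}$ is identified with $\varphi_{P_{\leq j},w}$ for large $j$.
\end{proof}

The next lemma is where the lift to $W$ enters. Its proof adapts the argument of \cite[Section 3]{Mat}.

\begin{lem}\label{lem:free}
For every $w$, the $k[\sigma]$-module $\pi_*\THH(\Gamma)_w$ is free of rank $N(w)$.
\end{lem}
\begin{proof}
Let $X=\THH(\Gamma)_w$. It is connective, and $\pi_*(X/\sigma)=\HH_{*,w}(\Gamma)$ has dimension $N(w)$. So $\pi_*X$ is finitely generated over $k[\sigma]$, and it suffices to show that it has no torsion.

Suppose that $x$ is a homogeneous generator of a direct summand $k[\sigma]/(\sigma^e)$, where $e\geq1$. In the long exact sequence for $X/\sigma$, the elements $x$ and $\sigma^{e-1}x$ give non-zero classes of $\HH_{*,w}(\Gamma)$ in degrees $|x|$ and $|x|+2e+1$. Hence $2e+1\leq2nc/h$, and so $e<p$ by (iii).

By (ii) and (T3), and since $Q$ is a $k$-algebra, we have equivalences of $Q$-modules
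\[
X\otimes_{\THH(k)}Q\simeq\HH(\widetilde\Gamma/W)_w\otimes_WQ\simeq\HH(\Gamma/k)_w\otimes_kQ.
\]
The homotopy groups of this module are thus free over $\pi_*Q$, and their reduction modulo the augmentation ideal is $\pi_*(X/\sigma)$. The image of $x$ has non-zero reduction. Since $e<p$, we have $\sigma^e\neq0$ in the divided power algebra $\pi_*Q$, so $\sigma^e$ does not annihilate the image of $x$. This contradicts $\sigma^ex=0$.
\end{proof}

\begin{prop}\label{prop:cartier}
For every $w$, we have $N(w)=\dim\HP_{0,pw}(\Gamma)+\dim\HP_{1,pw}(\Gamma)$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:segal} and (T2) give isomorphisms of abelian groups
\[
\pi_i\bigl(\THH(\Gamma)_w[\sigma^{-1}]\bigr)\cong\HP_{i,pw}(\Gamma).
\]
As $k$ is finite, the two sides have the same dimension. Now add the cases $i=0$ and $i=1$ and apply Lemma~\ref{lem:free}.
\end{proof}

\subsection{Counting over a period}

\begin{prop}\label{prop:vanishing}
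For every $w>c$, we have $N(pw)=N(w)$, and Connes' operator is zero on $\HH_{*,pw}(\Gamma)$.
\end{prop}
\begin{proof}
Consider the Tate spectral sequence $\HH_{*,pw}(\Gamma)[t^{\pm1}]\Rightarrow\HP_{*,pw}(\Gamma)$, where $|t|=-2$. It converges because $\HH_{*,pw}(\Gamma)$ is finite dimensional, and its first differential is $tB$ up to sign. By Proposition~\ref{prop:cartier}, we obtain
\begin{equation}\label{eq:inequality}
N(w)\leq N(pw),
\end{equation}
and equality forces $B=0$ on $\HH_{*,pw}(\Gamma)$.

Now let $w$ run through $h$ consecutive integers greater than $c$. As $p$ does not divide $h$, the integers $pw$ also run through all residues modulo $h$, and they are greater than $c$. By \eqref{eq:N}, the two sides of \eqref{eq:inequality} have the same sum. Hence equality holds for each $w$.
\end{proof}

\section{Passing to characteristic zero}\label{sec:char0}
In this section, we draw two conclusions from Proposition~\ref{prop:vanishing} for a graded periodic $K$-algebra $\Lambda$ of type $(n,h)$. The first is Theorem~\ref{ithm:gcd}, and the second is the input for Theorem~\ref{ithm:main}.

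\subsection{Spreading out}\label{sec:spreading}
Choose a finitely generated subring $R\subseteq K$ over which the following are defined: the graded algebra $\Lambda$, the projective bimodules $P_i$, the sequence \eqref{eq:period}, and a linear contracting homotopy for it. We may enlarge $R$ so that any further finite amount of data is defined over it.

The complexes $P_\bullet\otimes_{\Lambda_R^e}\Lambda_R$ and $\Hom_{\Lambda_R^e}(P_\bullet,\Lambda_R)$ consist of finitely generated projective $R$-modules. Up to shifts of weight, they involve only finitely many different differentials. After inverting one non-zero element of $R$, we may therefore assume the following:
\begin{enumerate}[(a)]
\item All these differentials have projective cokernels. Hence $\HH_*(\Lambda_R/R)$ and $\HH^*(\Lambda_R/R)$ are projective over $R$ in each degree and weight, and they commute with base change.
\item $R$ is smooth over $\mathbb Z$.
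\item All primes up to $\max(2,h,2nc/h)$ are invertible in $R$.
\end{enumerate}
Let $k$ be the residue field of a maximal ideal of $R$. It is finite, and by (b) the map $R\to k$ lifts to $W(k)$. The algebra $\Lambda_k$ is graded periodic with the same $n$, $h$ and $c$, so it satisfies the assumptions of Section~\ref{sec:charp}. By (a), it has the same function $N$ as $\Lambda$. Finally, all but finitely many primes occur as the characteristic of such a field $k$.

\subsection{Dimensions}

\begin{thm}\label{thm:gcd}
Let $\Lambda$ be a graded periodic $K$-algebra of type $(n,h)$. If $\gcd(w,h)=\gcd(w',h)$, then $\stN(w)=\stN(w')$.
\end{thm}
\begin{proof}
By \eqref{eq:N}, we may assume that $w>c$. There is an integer $r$ prime to $h$ with $w'\equiv rw$ modulo $h$. By Dirichlet's theorem, $R$ has a residue field whose characteristic $p$ is congruent to $r$ modulo $h$. Proposition~\ref{prop:vanishing} now gives $\stN(w)=N(w)=N(pw)=\stN(w')$.
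\end{proof}

For the gradings used in \cite{EE,EP,AS}, this is a statement about ordinary cyclic homology.

\begin{cor}\label{cor:cyclic}
Assume in addition that $\Lambda$ is ring-indecomposable, non-semisimple, graded Frobenius and concentrated in non-negative weights. Then for $w\geq1$, the number $\sum_i\dim\HC_{i,w}(\Lambda)$ depends only on $\gcd(w,h)$. If $\Lambda_0$ is semisimple and $w$ is prime to $h$, then it equals $\dim\Lambda_1/[\Lambda_0,\Lambda_1]$.
\end{cor}
\begin{proof}
Let $a$ be the weight of the Frobenius form. Since the bimodule $\Lambda$ has no projective summands, we may take \eqref{eq:period} to be part of a minimal resolution. The kernel of the map out of $P_i$ then contains the socle of $P_i$. It follows that the highest weight of $P_i$ is non-decreasing in $i$, and that it equals $a+h$ for $i=n-1$.

An indecomposable projective bimodule generated in weight $m$ has highest weight $m+2a$. Hence $P_0,\dots,P_{n-1}$ are generated in weights at most $h-a$, and $C_0,\dots,C_{n-1}$ have weights at most $h$. So $C_i$ has no positive weights for $i<0$, which gives $N(w)=\stN(w)$ for $w\geq1$.

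By \cite[Theorem 4.1.13]{Lod}, we have $N(w)=2\sum_i\dim\HC_{i,w}(\Lambda)$ for $w\geq1$, and the first claim follows. For the second, the normalized Hochschild complex relative to $\Lambda_0$ consists in weight $1$ of two copies of $\Lambda_1/[\Lambda_0,\Lambda_1]$ with zero differential.
\end{proof}

In particular, if such an algebra is graded by path length and its quiver has no loops, then its Hochschild and cyclic homology vanish in every positive weight prime to $h$.

\subsection{A rational root}
Assume now that $\Lambda$ is also graded symmetric of weight $a$, and let $u$ be a periodicity class of even degree $n$ and weight $-h$. For a homogeneous class $x\in\stHH^*(\Lambda)$, we put $v(x)=a-w(x)$. This is the weight of the homology classes that $x$ pairs with. Consider the polynomial
\begin{equation}\label{eq:F}
F_x(s)=\Delta(x)+s\,u^{-1}\bigl(\Delta(u)x+[u,x]\bigr)+\binom s2u^{-2}[u,u]x
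\end{equation}
with coefficients in $\stHH^*(\Lambda)$. By \eqref{eq:powers}, we have $F_x(j)=u^{-j}\Delta(u^jx)$ for $j\in\mathbb Z$. Hence
\begin{equation}\label{eq:shift}
F_{u^jx}(s)=u^jF_x(s+j),\qquad v(u^jx)=v(x)+jh.
\end{equation}

\begin{prop}\label{prop:root}
For every homogeneous $x\in\stHH^*(\Lambda)$, we have $F_x(-v(x)/h)=0$.
\end{prop}
\begin{proof}
By \eqref{eq:shift}, we may assume that $|x|\geq2$. Put $s_0=-v(x)/h$. Choose $R$ as in Section~\ref{sec:spreading} so that $u$, $x$ and $\lambda$ are defined over $R$, and so that $\lambda$ gives a perfect pairing on $\Lambda_R$. Since $2h$ is invertible in $R$, the expression
\[
y=u^2\Delta(x)+s_0u\bigl(\Delta(u)x+[u,x]\bigr)+\binom{s_0}2[u,u]x
\]
defines a class of positive degree in $\HH^*(\Lambda_R/R)$. Over $K$ it equals $u^2F_x(s_0)$.

Let $k$ be the residue field of a maximal ideal of $R$, and let $p$ be its characteristic. Choose $j\geq2$ such that $v(x)+jh=pw$ for an integer $w>c$. Then $j=s_0$ in $k$. On the weight space containing $u^jx$, the operator $\Delta$ is up to sign the transpose of Connes' operator on $\HH_{*,pw}(\Lambda_k)$. That operator is zero by Proposition~\ref{prop:vanishing}. By \eqref{eq:powers}, we thus have
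\[
u^{j-2}y=\Delta(u^jx)=0\quad\text{in }\HH^*(\Lambda_k).
\]
Multiplication by $u$ is injective in positive degrees, so $y$ vanishes over $k$.

By (a), $y$ is an element of a finitely generated projective $R$-module, and we have shown that it vanishes modulo every maximal ideal. As $R$ is a finitely generated domain, its maximal ideals intersect in zero. Hence $y=0$.
\end{proof}

\section{The Gerstenhaber bracket}\label{sec:bracket}
In this section, we prove Theorem~\ref{ithm:main}. We first treat symmetric algebras, and we then reduce to that case by means of a skew group algebra.

\subsection{The symmetric case}
We keep the assumptions of Proposition~\ref{prop:root}, and we put
\[
\varepsilon=\frac{1}{2h}u^{-2}[u,u].
\]
This class has degree $-1$ and weight $0$.

\begin{prop}\label{prop:symmetric}
There is a graded derivation $\partial$ of $\stHH^*(\Lambda)$, of degree $-1$ and weight $0$, such that $\partial^2=0$, $\partial\theta=1$ and
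\begin{equation}\label{eq:bracket}
[x,y]=(-1)^{|x|+1}w(y)\,\partial(x)\,y-w(x)\,x\,\partial(y)
\end{equation}
for all homogeneous $x$ and $y$. It is given by
\begin{equation}\label{eq:partial}
h\,\partial x=(-1)^{|x|}u^{-1}[x,u]+w(x)\varepsilon x.
\end{equation}
If $a\neq0$, then $\Delta x=(a-w(x))\,\partial x$.
\end{prop}
\begin{proof}
The coefficient of $s^2$ in $F_x(s)$ is $h\varepsilon x$. By Proposition~\ref{prop:root}, we may therefore write
\[
F_x(s)=(v(x)+sh)(\delta x+s\varepsilon x)
\]
for a unique class $\delta x$. This defines a linear map $\delta$ of degree $-1$ and weight $0$. Setting $s=0$ and using \eqref{eq:shift}, we obtain
\begin{equation}\label{eq:delta}
\Delta x=v(x)\,\delta x,\qquad \delta(u^jx)=u^j(\delta x+j\varepsilon x).
\end{equation}
Let $\eta=\delta(1)$, and note that $a\eta=\Delta(1)=0$. Define $\partial x=\delta x-\eta x$. Then $\partial(1)=0$, and \eqref{eq:delta} becomes
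\begin{equation}\label{eq:partial2}
\Delta x=v(x)\,\partial x-w(x)\eta x,\qquad \partial(u^jx)=u^j(\partial x+j\varepsilon x).
\end{equation}
If $a\neq0$, then $\eta=0$, which gives the last claim.

To see that $\partial$ is a derivation, put
\[
\gamma(x,y)=\partial(xy)-\partial(x)y-(-1)^{|x|}x\partial(y).
\]
We have $\gamma(x,1)=0$. Since $\varepsilon$ has odd degree, \eqref{eq:partial2} also gives $\gamma(x,uy)=u\gamma(x,y)$. The map $x\mapsto w(x)\eta x$ is a graded derivation, so it contributes nothing to the right hand side of \eqref{eq:BV}. Substituting \eqref{eq:partial2} into \eqref{eq:BV} therefore yields
\begin{equation}\label{eq:defect}
(-1)^{|x|}[x,y]=v(xy)\gamma(x,y)-w(y)\partial(x)y-(-1)^{|x|}w(x)x\partial(y).
\end{equation}
Taking $y=u$, for which $\gamma(x,u)=0$ and $\partial u=\varepsilon u$, we get
\begin{equation}\label{eq:xu}
(-1)^{|x|}[x,u]=u\bigl(h\,\partial x-w(x)\varepsilon x\bigr).
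\end{equation}
This is \eqref{eq:partial}. Replacing $y$ by $uy$ in \eqref{eq:defect} and using \eqref{eq:xu}, we get
\begin{align*}
(-1)^{|x|}[x,uy]&=(-1)^{|x|}u[x,y]+hu\gamma(x,y)+u\bigl(h\,\partial x-w(x)\varepsilon x\bigr)y\\
&=(-1)^{|x|}\bigl(u[x,y]+[x,u]y\bigr)+hu\gamma(x,y).
\end{align*}
Comparing this with \eqref{eq:leibniz} shows that $\gamma=0$. Thus $\partial$ is a derivation, and \eqref{eq:defect} reduces to \eqref{eq:bracket}.

Since $[\theta,u]=-hu$ and $w(\theta)=0$, equation \eqref{eq:xu} gives $\partial\theta=1$.

Finally, by \eqref{eq:delta} we have $0=\Delta^2(u^jx)=(v(x)+jh)^2\delta^2(u^jx)$, and $u^{-j}\delta^2(u^jx)$ is a polynomial in $j$. It vanishes for all but at most one $j$, so it vanishes identically. Hence $\delta^2=0$. On the other hand, $\partial$ is a derivation and $\eta^2=0$, so $\delta^2x=\partial^2x+\partial(\eta)x$. Taking $x=1$ gives $\partial\eta=0$, and then $\partial^2=0$.
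\end{proof}

\subsection{Adjusting the grading}
The indecomposable projectives of a higher preprojective algebra need not have their socles in the same weight. The next lemma repairs this without affecting Hochschild cohomology.

\begin{lem}\label{lem:regrade}
Let $\Lambda$ be a basic, ring-indecomposable, selfinjective graded $K$-algebra whose Nakayama automorphism has finite order in $\Out(\Lambda)$. Then there is another grading of $\Lambda$ with the following properties.
\begin{enumerate}[(i)]
\item Its Euler class is $m\theta$ for some integer $m\geq1$.
\item It makes $\Lambda$ graded Frobenius, with a Nakayama automorphism of finite order.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a complete set of primitive orthogonal idempotents $e_i\in\Lambda_0$. The socle of $e_i\Lambda$ is spanned by an element $z_i\in e_i\Lambda_{a_i}e_{\pi i}$, where $\pi$ is the Nakayama permutation. Let $\lambda$ be a linear form with $\lambda(z_i)=1$ that vanishes on all components $e_i\Lambda_le_j$ with $(l,j)\neq(a_i,\pi i)$. Its kernel contains no non-zero right ideal, so it is a Frobenius form. Applying non-degeneracy twice gives
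\[
\dim e_i\Lambda_le_j=\dim e_j\Lambda_{a_i-l}e_{\pi i}=\dim e_{\pi i}\Lambda_{l+a_j-a_i}e_{\pi j}.
\]
Iterate this $r$ times, where $r$ is the order of $\pi$. As $e_i\Lambda e_j$ is finite dimensional, we find that $\sum_{t<r}a_{\pi^ti}=\sum_{t<r}a_{\pi^tj}$ whenever $e_i\Lambda e_j\neq0$. Since $\Lambda$ is ring-indecomposable, the $a_i$ thus have the same average $\bar a$ on every orbit of $\pi$. So there are rational numbers $f_i$ with $a_i+f_{\pi i}-f_i=\bar a$.

Let $m$ be a common denominator of the $f_i$, and give $e_i\Lambda_le_j$ the new weight $m(l+f_j-f_i)$. The new Euler derivation differs from $m$ times the old one by an inner derivation, which proves (i). The form $\lambda$ is now concentrated in the weight $m\bar a$, so its Nakayama automorphism $\mu$ is graded.

Some positive power $\mu^q$ is inner. The graded bimodules ${}_1\Lambda_{\mu^q}$ and $\Lambda$ are then indecomposable and isomorphic as ungraded bimodules, hence isomorphic up to a shift \cite{GG}. The shift is zero, as they have the same Hilbert series. So $\mu^q$ lies in the closed subgroup $I$ of conjugations by units of weight zero.

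Let $Z$ be the Zariski closure of $\langle\mu\rangle$ in the group of graded automorphisms. Its identity component $Z^\circ$ lies in $I$. It is also divisible, being a connected commutative linear algebraic group over $K$. Choose $q'\geq1$ with $\mu^{q'}\in Z^\circ$, and $g\in Z^\circ$ with $g^{q'}=\mu^{q'}$. Then $\mu g^{-1}$ has finite order. It is the Nakayama automorphism of the form obtained by multiplying $\lambda$ by a suitable unit of weight zero.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\Lambda$ be a basic, ring-indecomposable, non-semisimple graded periodic $K$-algebra whose Nakayama automorphism has finite order in $\Out(\Lambda)$. Then $\stHH^*(\Lambda)$ has a graded derivation $\partial$ of degree $-1$ and weight $0$, with $\partial^2=0$ and $\partial\theta=1$, such that
\[
[x,y]=(-1)^{|x|+1}w(y)\,\partial(x)\,y-w(x)\,x\,\partial(y)
\]
for all homogeneous $x$ and $y$. Moreover, the subalgebra $H=\ker\partial$ has the following properties.
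\begin{enumerate}[(i)]
\item Multiplication gives an isomorphism $K[\theta]/(\theta^2)\otimes H\cong\stHH^*(\Lambda)$, and the bracket is given by the formulas of Theorem~\ref{ithm:main}.
\item $H$ contains a periodicity class $u_0$ of even degree, and $H=\{x\mid[x,u_0]=0\}$.
\end{enumerate}
If $\Lambda$ is graded symmetric of weight $a\neq0$, then $\partial$ can be chosen so that also $\Delta x=(a-w(x))\,\partial x$.
\end{thm}
\begin{proof}
If $\Lambda$ is graded symmetric, we take $\partial$ from Proposition~\ref{prop:symmetric}, and this gives the last claim.

In general, fix a periodicity class $u$ of even degree. The weights of cohomology classes are the eigenvalues of $[\theta,-]$, so passing to the grading of Lemma~\ref{lem:regrade} multiplies all of them by $m$. The class $u$ remains a periodicity class by Lemma~\ref{lem:criterion}. If $\partial$ has the required properties for the new grading, then $m\partial$ has them for the old one. We may thus assume that $\Lambda$ is graded Frobenius, with form $\lambda$ and Nakayama automorphism $\mu$ of finite order.

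Let $G=\langle\mu\rangle$, and let $\Lambda'=\Lambda\rtimes G$ with $G$ in weight zero. For $x\in\Lambda$ and $g\in G$, define $\lambda'(xg)=\lambda(x)$ if $g=\mu$, and $\lambda'(xg)=0$ otherwise. This is a homogeneous non-degenerate form. It is symmetric, since $\lambda\circ\mu=\lambda$ and hence $\lambda(x\mu^i(y))=\lambda(y\mu^{1-i}(x))$.

A $G$-invariant cochain $f$ on $\Lambda$ extends to $\Lambda'$ by
\[
\tilde f(x_1g_1,\dots,x_rg_r)=f\bigl(x_1,g_1(x_2),\dots,g_1\cdots g_{r-1}(x_r)\bigr)g_1\cdots g_r.
\]
This extension commutes with the differential, with the cup product and with insertion of one cochain into another. The Nakayama automorphism acts trivially on $\HH^*(\Lambda)$ \cite[Theorem A]{SA}, so we obtain a weight preserving homomorphism of Gerstenhaber algebras
\[
\iota\colon\HH^*(\Lambda)=\HH^*(\Lambda)^G\to\HH^*(\Lambda').
\]
It sends the Euler class to the Euler class.

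As $|G|$ is invertible in $K$, restriction gives isomorphisms $\HH^*(\Lambda',M)\cong\HH^*(\Lambda,M)^G$ for all $\Lambda'$-bimodules $M$. Taking $M=\Lambda'$, which has $\Lambda$ as a direct summand over $\Lambda^e$, we see that $\iota$ is injective. Under these isomorphisms, multiplication by $\iota(u)$ corresponds to multiplication by $u$. So $\iota(u)$ is a periodicity class of $\Lambda'$ by Lemma~\ref{lem:criterion}.

We may therefore regard $\stHH^*(\Lambda)$ as a Gerstenhaber subalgebra of $\stHH^*(\Lambda')$ containing $u^{\pm1}$, $\varepsilon$ and $\theta$. Proposition~\ref{prop:symmetric} applies to $\Lambda'$, and \eqref{eq:partial} shows that the resulting derivation $\partial$ preserves this subalgebra. This proves the first claim.

For (i), every class satisfies $x=\partial(\theta x)+\theta\,\partial x$, where $\partial(\theta x)$ and $\partial x$ lie in $H$. If $y+\theta z=0$ with $y,z\in H$, then applying $\partial$ gives $z=0$, and hence $y=0$. Also, $\theta^2=0$ since $\theta$ has odd degree. The formulas of Theorem~\ref{ithm:main} follow from the first claim, as $\partial(\theta z)=z$ for $z\in H$.

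For (ii), let $u_0=\partial(\theta u)=u(1-\theta\varepsilon)$. It lies in $H$, and it is invertible because $(\theta\varepsilon)^2=0$. So it divides a power of $u$ in $\HH^*(\Lambda)$, and it is a periodicity class by Lemma~\ref{lem:criterion}. Finally, $[x,u_0]=(-1)^{|x|+1}w(u_0)\,\partial(x)\,u_0$ vanishes if and only if $\partial x=0$.
\end{proof}

\section{Applications}\label{sec:applications}
In this section, we first apply Theorem~\ref{thm:main} to higher preprojective algebras. We then derive its consequences for derivations and deformations.

\subsection{Higher preprojective algebras}
Recall that $A$ is \emph{$d$-representation finite} if it has global dimension at most $d$ and admits a $d$-cluster tilting module. Its higher preprojective algebra $\Pi_{d+1}(A)$ is the tensor algebra over $A$ of $\Ext^d_A(DA,A)$, which we grade by tensor degree.

\begin{lem}\label{lem:automatic}
Let $\Lambda$ be a ring-indecomposable, non-semisimple $K$-algebra that is periodic as an ungraded bimodule. If $\Lambda$ is concentrated in non-negative weights and $\Lambda_0$ has finite global dimension, then $\Lambda$ is graded periodic.
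\end{lem}
\begin{proof}
The minimal graded bimodule resolution is also minimal as an ungraded resolution. By \cite{GG}, an ungraded isomorphism $\Omega^n_{\Lambda^e}\Lambda\cong\Lambda$ thus gives a graded isomorphism $\Omega^n_{\Lambda^e}\Lambda\cong\Lambda\langle h\rangle$, and clearly $h\geq0$. The weight zero part of the resolution is a minimal bimodule resolution of $\Lambda_0$. This is finite, since $\Lambda_0$ has finite global dimension and $K$ is algebraically closed. Hence $h\neq0$.
\end{proof}

\begin{cor}\label{cor:preprojective}
Let $A$ be a basic, ring-indecomposable, non-semisimple $d$-representation finite $K$-algebra. Assume that the Nakayama automorphism of $\Pi=\Pi_{d+1}(A)$ has finite order in $\Out(\Pi)$. Then Theorems~\ref{thm:gcd} and~\ref{thm:main} hold for $\Pi$.
\end{cor}
\begin{proof}
By (D1), which is proved in \cite{Dug,AO}, our assumption implies that $\Pi$ is periodic. As $\Pi_0=A$ has finite global dimension, Lemma~\ref{lem:automatic} applies.
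\end{proof}

When the Hochschild cohomology is known as a graded vector space, one can often read off the subalgebra $H$.

\begin{example}\label{ex:AS}
Let $\Pi=\Pi_3(K\mathbb A_{2\ell-1}^{\otimes2})$, where $\ell\geq2$ and $\mathbb A_{2\ell-1}$ is oriented symmetrically. By \cite[Section 6]{AS}, this algebra satisfies $\mu^2=1$ and is graded periodic of type $(8,2\ell)$. It is also shown there that $\HH^2(\Pi)=\HH^5(\Pi)=0$ and that $\dim\HH^6(\Pi)=\dim\HH^7(\Pi)$.

Since $\stHH^i(\Pi)=H^i\oplus\theta H^{i-1}$, the two vanishing statements give $H^1=H^2=H^4=H^5=0$. The equality of dimensions then gives $H^7=0$. Hence
\[
H=\bigoplus_{i\equiv0,3,6\ (\mathrm{mod}\ 8)}\stHH^i(\Pi).
\]
So the bracket of any two classes in these degrees is zero. Multiplication by $\theta$ maps these degrees isomorphically onto the degrees congruent to $1$, $4$ and $7$. All remaining brackets are the multiples of cup products listed in Theorem~\ref{ithm:main}.
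\end{example}

\subsection{Outer derivations}

\begin{cor}\label{cor:solvable}
Let $\Lambda$ be as in Theorem~\ref{thm:main}. Then the Lie algebra $\HH^1(\Lambda)$ is solvable, and so is the identity component of $\Out(\Lambda)$. Moreover, the bracket of any two classes of weight zero in $\stHH^*(\Lambda)$ vanishes.
\end{cor}
\begin{proof}
The last claim is immediate from the formula for the bracket. We have $\HH^1(\Lambda)=H^1\oplus\theta H^0$, and $H^1$ is an abelian ideal. For homogeneous $z,z'\in H^0$ we have $[\theta z,\theta z']=(w(z')-w(z))\theta zz'$. The algebra $H^0$ is commutative and finite dimensional, so its homogeneous elements of non-zero weight lie in $\rad H^0$. The derived algebra of $\theta H^0$ is therefore contained in $\theta\rad H^0$, which is a nilpotent Lie algebra. Hence $\HH^1(\Lambda)$ is solvable. In characteristic zero it is the Lie algebra of $\Out(\Lambda)$, which gives the claim about that group.
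\end{proof}

\subsection{First order deformations}
A class $\kappa\in\HH^2(\Lambda)$ defines a deformation $\Lambda_\kappa$ over $K[t]/(t^2)$. We do not assume that $\kappa$ is homogeneous, so $\Lambda_\kappa$ need not be graded. We call $\Lambda_\kappa$ \emph{periodic} if it has a periodic projective bimodule resolution as an algebra over $K[t]/(t^2)$. Recall that $[\kappa,\kappa]$ is the obstruction to extending the deformation to second order.

\begin{cor}\label{cor:deformations}
Let $\Lambda$ be as in Theorem~\ref{thm:main}, and let $\kappa\in\HH^2(\Lambda)$.
\begin{enumerate}[(i)]
\item We have $[\kappa,\kappa]=-2\,\partial(\kappa)\,[\theta,\kappa]$, and $u_0$ lifts to $\Lambda_\kappa$ if and only if $\partial\kappa=0$. In that case $\Lambda_\kappa$ is periodic and extends to second order.
\item Assume that $\Lambda$ is graded symmetric and concentrated in non-negative weights, and that $\Lambda_0$ has finite global dimension. Then $\partial\kappa=0$ if and only if the form $\lambda$ extends to a symmetrizing form on $\Lambda_\kappa$.
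\end{enumerate}
\end{cor}
\begin{proof}
The formula for $[\kappa,\kappa]$ follows from Theorem~\ref{thm:main} by bilinearity. A cohomology class lifts to $\Lambda_\kappa$ exactly when its bracket with $\kappa$ vanishes. For $u_0$, this means $\partial\kappa=0$ by Theorem~\ref{thm:main}(ii).

Suppose that $u_0$ lifts, and represent the lift by an extension as in the proof of Lemma~\ref{lem:criterion}, built from the bar resolution of $\Lambda_\kappa$. The term $E$ is then free over $K[t]/(t^2)$, and its reduction modulo $t$ is a projective bimodule. So $E$ is projective, and $\Lambda_\kappa$ is periodic. This proves (i).

For (ii), the form $\lambda$ extends if and only if $\lambda(\kappa(x,y)-\kappa(y,x))$ is a linear function of the commutator $xy-yx$. By the definition of $\Delta$, this says that $\Delta\kappa=0$. The weight $a$ of $\lambda$ is positive, because $\Lambda$ has infinite global dimension and so differs from $\Lambda_0$. Writing $\kappa_w$ for the component of weight $w$, we thus have
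\[
\Delta\kappa=\sum_w(a-w)\,\partial\kappa_w.
\]
The weight $a$ part of $\HH^2(\Lambda)$ is dual to $\HH_{2,0}(\Lambda)=\HH_2(\Lambda_0)$. This group vanishes since $\Lambda_0$ has finite global dimension \cite{Kel}. Hence $\kappa_a=0$, and $\Delta\kappa=0$ if and only if $\partial\kappa=0$.
\end{proof}

By Lemma~\ref{lem:automatic}, part (ii) applies in particular to the trivial extension of a basic ring-indecomposable algebra of finite global dimension, whenever this trivial extension is periodic.

\end{document}
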